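\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\title[Convex entire noncommutative sets]{Convex entire noncommutative sets are defined by compact linear pencils}
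\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Helton and McCullough, a convex set cut out by a polynomial inequality in noncommuting variables is the solution set of a linear matrix inequality. We determine what happens when the polynomial is replaced by an entire function. The set is still given by a linear inequality, now with compact self-adjoint coefficients, and we characterize exactly the bounded sets that arise. The argument also gives a new proof of the polynomial theorem.

We then classify quasi-convex entire functions. If a scalar Hermitian entire function has uncountably many proper convex sublevel sets, then up to pointwise unitary equivalence it is a one variable entire function of a convex polynomial of degree at most two.
\end{abstract}

\maketitle

\section{Introduction}

Helton and McCullough proved two rigidity theorems for polynomials in noncommuting (nc) variables. A matrix convex polynomial is at most quadratic \cite{HM04}, and a convex set defined by a polynomial inequality is defined by a linear matrix inequality (LMI) \cite{HM12}. Helton, Pascoe, Tully-Doyle and Vinnikov \cite{HPTV} extended the first theorem to entire functions. They mention two neighboring results that their theorem does not cover: the one on convex sets, and the theorem of Balasubramanian and McCullough \cite{BM14} on quasi-convex polynomials. These are the relevant statements for optimization, where it is the feasible set that has to be convex.

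This paper treats both problems for entire functions. Theorems \ref{main} and \ref{width} describe the convex sets, and Theorem \ref{quasi} describes the quasi-convex functions.

The proof in \cite{HM12} bounds the size of separating pencils in terms of the degree, and no such bound is available here. We use no separating pencils. Instead we show that the curvature of the boundary at a suitable point is a positive functional on a free algebra, and we obtain the pencil from its GNS representation.

\subsection{A convex set with no LMI representation}\label{example}

The function
\[
t\cot t=1-\sum_{k\ge1}\frac{2t^2}{k^2\pi^2-t^2}
\]
is matrix concave on $(-\pi,\pi)$. Put $s(t)=(\sin t)/t$ and
\[
F(x_1,x_2)=s(x_1)\cos (x_1)-s(x_1)\,x_2^2\,s(x_1).
\]
Among pairs of Hermitian matrices of any size, the component of $0$ in $\{F\succ0\}$ is
\[
\{X:\ \norm{X_1}<\pi/2,\ \ X_2^2\prec X_1\cot X_1\}.
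\]
This set is bounded and convex, and its scalar points do not form a semialgebraic set. So matrix coefficients cannot suffice for entire functions. At the other extreme, pencils with bounded operator coefficients describe all closed matrix convex neighborhoods of $0$ \cite{EW97}, and so carry no information about $F$.

\subsection{Entire NC Functions}

Let $x=(x_1,\dots,x_g)$ be free Hermitian variables. For $R>0$, let $\cW_R$ be the space of series $F=\sum_w F_wx^w$, with matrix or operator coefficients of a given size, such that
\[
\norm{F}_R=\sum_w\norm{F_w}R^{|w|}<\infty .
\]
The involution $F\mapsto F^*$ reverses words and takes adjoints of coefficients, and $F$ is \dfn{Hermitian} if $F^*=F$. An \dfn{entire nc function} is a series with matrix coefficients that lies in every $\cW_R$. It is evaluated at a tuple $Z$ of complex $n\times n$ matrices by $F(Z)=\sum F_w\otimes Z^w$. We put $\norm Z=\max_j\norm{Z_j}$.

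This is the notion called uniformly entire in \cite{AMS25}. It is more restrictive than the notion of real entire in \cite{HPTV}; see Remark \ref{realentire}.

\subsection{NC Sets and Pencils}

Let $F$ be a square entire nc function with $F(0)=I$. Let $\cK_F(n)$ be the component of $0$ in the set of Hermitian $n\times n$ tuples $X$ with $\det F(X)\neq0$, and let $\cK_F=\bigcup_n\cK_F(n)$. For Hermitian $F$ this is the component of $0$ in $\{F\succ0\}$. We call $\cK_F$ \dfn{convex} if each $\cK_F(n)$ is convex, and \dfn{bounded} if $\norm X$ is bounded on $\cK_F$.

For a tuple $T$ of operators write $T\cdot Z=\sum_jT_j\otimes Z_j$. Similarly $T\cdot x=\sum_j T_jx_j$ and $x\cdot Z=\sum_j x_jZ_j$. A tuple $A$ of compact self-adjoint operators defines the convex set
\[
\cD_A=\{X\text{ Hermitian}:\ I-A\cdot X\succ0\}.
\]
A tuple $T$ of Hilbert space operators has \dfn{finite width} if there is an integer $m$ with the following property. For each $\varepsilon>0$ there is a bounded invertible $S$ such that every $ST_jS\inv$ is at distance less than $\varepsilon$ from an operator of rank at most $m$. Note that $m$ may not depend on $\varepsilon$.

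\subsection{Main Results}

\begin{theorem}\label{main}
Let $F$ be an $m\times m$ entire nc function with $F(0)=I$, and suppose that $\cK_F$ is convex. Then there is a tuple $A$ of compact self-adjoint operators such that
\begin{enumerate}
\item $\cK_F=\cD_A$;
\item for every complex matrix tuple $Z$, the algebraic multiplicity of $1$ as an eigenvalue of $A\cdot Z$ is at most the order of vanishing of $\det F(tZ)$ at $t=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
This is proved in Section \ref{mainproof}.
\end{proof}

Part (2) says that the pencil divides $F$ in the sense of zero sets. For polynomials it gives back the theorem of \cite{HM12}.

\begin{corollary}\label{poly}
If moreover $F$ is a polynomial of degree $d$, then $\cK_F$ is defined by an LMI of size at most $gmd$.
\end{corollary}

\begin{proof}
By (2), each $A_j$ has rank at most $md$. Restrict $A$ to the sum of the ranges.
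\end{proof}

The line test of Helton and Vinnikov \cite{HV07} also survives. For example, no convex $\cK_F$ has $\cK_F(1)=\{x_1^4+x_2^4<1\}$. Otherwise the analytic set where $I-A\cdot z$ is singular would contain the irreducible curve $z_1^4+z_2^4=1$, and the point $(i,0)$ would give $A_1$ a nonreal eigenvalue.

Not every compact pencil comes from an entire function (Remark \ref{notall}). The exact answer for bounded sets is as follows.

\begin{theorem}\label{width}
For a bounded set $\cK$ of Hermitian matrix tuples, the following are equivalent.
\begin{enumerate}
\item $\cK$ is convex and $\cK=\cK_F$ for an entire nc function $F$.
\item $\cK=\cD_A$ for a tuple $A$ of compact self-adjoint operators of finite width.
\end{enumerate}
In (1), $F$ can be taken Hermitian.
\end{theorem}

\begin{proof}
This is proved in Section \ref{widthproof}.
\end{proof}

Thus a single convex sublevel set can be transcendental. A continuum of them cannot.

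\begin{theorem}\label{quasi}
Let $F$ be a scalar Hermitian entire nc function with $F(0)=0$. For $\lambda>0$ let $\cK_\lambda$ be the component of $0$ in $\{F\prec\lambda I\}$. Suppose that for uncountably many $\lambda$ the set $\cK_\lambda$ is convex and does not contain all Hermitian tuples. Then there are an entire function $\varphi$ of one variable, real on $\R$, and a polynomial
\[
q=\ell_0+\ell_1^*\ell_1+\dots+\ell_r^*\ell_r,
\]
where the $\ell_i$ are linear forms and $\ell_0=\ell_0^*$, such that $F(X)$ is unitarily equivalent to $\varphi(q(X))$ for every Hermitian tuple $X$. In particular, every convex $\cK_\lambda$ is defined by an LMI.
\end{theorem}

\begin{proof}
This is proved in Section \ref{quasiproof}.
\end{proof}

Conversely, if $\varphi$ is increasing on $\R$, then all sublevel sets of $\varphi(q)$ are convex. Unitary equivalence cannot be replaced by equality, because $e^{-iH}Fe^{iH}$ has the same sublevel sets as $F$ for every Hermitian entire $H$.

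The closest earlier results are algebraic. The theorem of \cite{HM12} was extended to rational functions in \cite{HM14}. Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite{HKMV21} used \cite{HM12} to locate the LMI among the irreducible blocks of a realization of $F\inv$, which is the model for Theorem \ref{main}(2). The polynomial counterpart of Theorem \ref{quasi} is due to Vol\v{c}i\v{c} \cite{Vol20}, who derived it from his free Bertini theorem. Our proofs do not use these results.

\begin{rem}
In \cite{BM14}, quasi-convexity means that $\{F\prec C\}$ is convex for every matrix $C\succ0$. This stronger condition reduces directly to matrix convexity, unless $F\preceq0$ everywhere. Taking $C$ very large on $u^\perp$ shows that $\ip{F(\cdot)u}{u}$ has convex sublevel sets at all positive levels. Apply this to $X\oplus Y\oplus Z$ and $Y\oplus X\oplus Z$ with $u=v\oplus v\oplus w$, where $\ip{F(Z)w}{w}$ is large. The result is the midpoint inequality for $\ip{F(\cdot)v}{v}$. Hence such an entire $F$ is at most quadratic by \cite{HPTV}.
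\end{rem}

\begin{rem}\label{realentire}
Theorem \ref{quasi} is false for real entire functions, which need only be analytic near the Hermitian tuples. Let $G=1+x_2-x_1\cot x_1$. With $s$ as in Section \ref{example},
\[
(G-i)\inv=s(x_1)\big((1+x_2-i)s(x_1)-\cos x_1\big)\inv .
\]
The last inverse exists at every Hermitian pair. Indeed, if $v$ is in the kernel, pairing with $s(X_1)v$ and taking imaginary parts gives $s(X_1)v=0$. Then $\cos(X_1)v=0$, so $v=0$. Hence $F=\operatorname{Re}\,(G-i)\inv$ is real entire. For $0<\lambda<1/2$ its set $\cK_\lambda$ has the form $\{\norm{X_1}<\pi,\ G\prec\mu I\}$, which is convex and not semialgebraic.
\end{rem}

\section{Proofs}

\subsection{Realizations}

Entire nc functions have compact quasinilpotent realizations by \cite{AMS25}. We include the construction in the form that we need.

\begin{lemma}\label{realization}
Let $G$ be an $m\times m$ entire nc function with $G(0)=0$. There are compact operators $N_j$ on a Hilbert space $\cB$ and bounded maps $\iota:\C^m\to\cB$, $B_j:\cB\to\C^m$ such that every $N\cdot Z$ is quasinilpotent and
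\[
G(Z)=(B\cdot Z)(I-N\cdot Z)\inv(\iota\otimes I).
\]
The compact tuple $T_j=N_j+\iota B_j$ has finite width. The kernels of $I-T\cdot Z$ and $I-G(Z)$ have the same dimension. The algebraic multiplicity of the eigenvalue $1$ of $T\cdot Z$ is the order of vanishing of $\det(I-G(tZ))$ at $t=1$.
\end{lemma}

\begin{proof}
Let $c_k=\sum_{|w|=k}\norm{G_w}$. Choose positive $\delta_k$ decreasing to $0$ with $\delta_k\geq2c_{k+1}^{1/k}$. Put $\omega_0=1$ and $\omega_k=\delta_1\cdots\delta_k$. On $\cB=\ell^2(\text{words})\otimes\C^m$ define
\[
N_j(e_w\otimes\xi)=\delta_{|w|+1}e_{jw}\otimes\xi,\quad
B_j(e_w\otimes\xi)=\omega_{|w|}\inv G_{jw}\xi,\quad \iota\xi=e_\emptyset\otimes\xi.
\]
Then $N_j$ is compact, $B_j$ is bounded, and $\norm{(N\cdot Z)^k}\le\omega_k(g\norm Z)^k$. The geometric series gives the formula for $G$. The claims on kernels and multiplicities follow from
\[
I-T\cdot Z=\big(I-(\iota\otimes I)(B\cdot Z)(I-N\cdot Z)\inv\big)(I-N\cdot Z)
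\]
and the Weinstein--Aronszajn formula \cite[IV.6]{Kato}. Finally, let $S$ multiply $e_w\otimes\xi$ by $\eta^{\min(|w|,k)}$. For $k$ large and $\eta$ small, all $SN_jS\inv$ have small norm, while $S\iota B_jS\inv$ has rank at most $m$.
\end{proof}

Through Section \ref{mainproof}, $F$ is as in Theorem \ref{main}, and $T$ is the tuple obtained from $G=I-F$. For Hermitian $X$ let $\gamma(X)$ be the largest positive eigenvalue of $T\cdot X$, or $0$ if there is none. Since $\cK_F$ is convex, $X\in\cK_F$ exactly when $I-tT\cdot X$ is invertible for $0\le t\le 1$. So $\cK_F=\{\gamma<1\}$, and $\gamma$ is the Minkowski functional of $\cK_F$. In particular $\gamma$ is convex and continuous at each matrix size.

\subsection{Regular Boundary Points}

Let $\gamma(X)=1$. Fix a closed disk about $1$ that contains no other point of $\sigma(T\cdot X)\cup\{0\}$. Call $X$ \dfn{regular} if, for each $l\geq0$ and all Hermitian $X'$ close enough to $X\oplus0_l$, the spectrum of $T\cdot X'$ has only one point in this disk. This holds automatically when $1$ is an algebraically simple eigenvalue of $T\cdot X$.

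\begin{lemma}\label{dense}
If $\gamma(X)=1$ and $\varepsilon>0$, then for some $l$ there is a regular point within $\varepsilon$ of $X\oplus0_l$.
\end{lemma}

\begin{proof}
Use induction on the algebraic multiplicity $r$ of the eigenvalue $1$. If $X$ is not regular, this eigenvalue splits at Hermitian points $X'$ arbitrarily close to some $X\oplus0_l$. By continuity $\gamma(X')$ is one of the resulting eigenvalues, so its multiplicity is less than $r$. Apply the induction hypothesis to $X'/\gamma(X')$.
\end{proof}

Fix a regular point $X$ of size $n$. Put $e=T\cdot X$, and let $P$ be the Riesz projection of $e$ at $1$, of rank $r$. We now let $T$ play the role of the variable. For a polynomial $a=\sum a_wx^w$ with $n\times n$ coefficients, put $a(T)=\sum T^w\otimes a_w$. Let $\fA$ be the norm closure of these operators. The resolvent set of a compact operator is connected, so $\fA$ contains the resolvents of its compact elements. In particular $P\in\fA$.

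We use the standard linearization of an $n\times n$ polynomial $c$ with $c(0)=0$:
\begin{equation}\label{lin}
c=x\cdot H_2+(x\cdot W)(I-x\cdot Y)\inv(x\cdot H_1),
\end{equation}
where the $Y_j$ are strictly lower triangular. To obtain it, use one chain of blocks for each word of length at least two. Rescaling $W$ allows us to make $Y$ and $H_1$ arbitrarily small without changing their sizes.

\begin{lemma}\label{character}
For $b\in\fA$, the operator $PbP$ has exactly one eigenvalue $\chi(b)$ on $\ran P$. There are vectors $\kappa,\kappa'\in\cB\otimes\C^n$ with $\chi(b)=\ip{b\kappa}{\kappa'}$, and
\begin{equation}\label{mult}
\chi(bPc)=\chi(b)\chi(c),\qquad \chi(eb)=\chi(be)=\chi(b)\qquad(b,c\in\fA).
\end{equation}
If $b\in\fA$ is small and $I-e-b$ is singular, then $\chi(b)=O(\norm b^2)$.
\end{lemma}

\begin{proof}
An $r\times r$ matrix $M$ has only one eigenvalue if and only if
\begin{equation}\label{one}
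r^{k-1}\tr M^k=(\tr M)^k\quad\text{for all }k.
\end{equation}
Applied to the restriction of an operator to a Riesz subspace, these equations are holomorphic in the operator. Regularity and the identity theorem therefore show that, for all complex $Z$ near $X\oplus0_l$, the operator $T\cdot Z$ has only one eigenvalue $\hat\gamma(Z)$ near $1$. The function $\hat\gamma$ is holomorphic.

Let $a=a_\emptyset+c$ be a polynomial, with $c$ as in \eqref{lin} and $Y,H_1$ small. For $(z,\varepsilon)$ near $(1,0)$ put $V=(zI-\varepsilon a_\emptyset)\inv$ and
\[
Z(z,\varepsilon)=\begin{pmatrix}V(X+\varepsilon H_2)&\varepsilon VW\\ H_1&Y\end{pmatrix}.
\]
The Schur complement of $I-T\cdot Y$ in $I-T\cdot Z(z,\varepsilon)$ is
\[
(I\otimes V)\big(z-e-\varepsilon a(T)\big).
\]
Thus $z$ is an eigenvalue of $e+\varepsilon a(T)$ exactly when $\hat\gamma(Z(z,\varepsilon))=1$. Since $\hat\gamma(Z(z,0))=1/z$, the implicit function theorem shows that $e+\varepsilon a(T)$ has only one eigenvalue near $1$ for small $\varepsilon$.

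The equations \eqref{one} for the part of $e+b$ near $1$ are holomorphic in $b$ on a fixed ball about $0$ in $\fA$. We have shown that they hold near $0$ on each line $\C\,a(T)$. Hence they hold on a dense subset of the ball, and so on the whole ball. For small $b\in P\fA P$ the Riesz projection of $e+b$ is still $P$. So \eqref{one} holds on an open subset of the finite-dimensional algebra $P\fA P$, and therefore on all of it.

By Burnside's theorem, $P\fA P$ is upper triangular with constant diagonal in some basis of $\ran P$. So $\chi(b)$ is the first diagonal entry of $PbP$, and $\chi$ is multiplicative on $P\fA P$. This gives $\kappa$ and $\kappa'$. It also gives \eqref{mult}, since $e$ commutes with $P$ and $\chi(e)=1$.

Finally, the Schur complement of $I-e-b$ on $\ran P$ belongs to $P\fA P$ and equals $P(I-e-b)P+O(\norm b^2)$. If it is singular, then $\chi$ vanishes on it.
\end{proof}

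\subsection{From Convexity to Positivity}

Fix $R>\max_j\norm{T_j}$. For $a\in\cW_R$ we abbreviate $\chi(a(T))$ to $\chi(a)$. The next proof extracts positivity from a Hessian, as is done for convex functions in \cite{HMV06,PTD22}. Here the convex function is the second order part of the boundary.

\begin{lemma}\label{positive}
We have $\chi(a^*a)\geq0$ for every $n\times n$ polynomial $a$.
\end{lemma}

\begin{proof}
Let $Y$ be a Hermitian $l\times l$ tuple with $\norm Y<1/(2gR)$, let $H$ be a tuple of $l\times n$ matrices, and put
\[
X_\varepsilon=\begin{pmatrix}X&\varepsilon H^*\\ \varepsilon H&Y\end{pmatrix},\qquad
\Phi(H,Y)=\chi\big((x\cdot H^*)(I-x\cdot Y)\inv(x\cdot H)\big).
\]
The number $s=1/\gamma(X_\varepsilon)$ tends to $1$ as $\varepsilon\to0$, and $I-sT\cdot X_\varepsilon$ is singular. Taking a Schur complement, $I-e-b$ is singular for
\[
b=(s-1)e+\varepsilon^2s^2(T\cdot H^*)(I-sT\cdot Y)\inv(T\cdot H)\in\fA .
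\]
By Lemma \ref{character},
\[
s-1+\varepsilon^2\big(\Phi(H,Y)+o(1)\big)=O\big((|s-1|+\varepsilon^2)^2\big).
\]
Therefore
\[
\Phi(H,Y)=\lim_{\varepsilon\to0}\frac{\gamma(X_\varepsilon)-1}{\varepsilon^2}.
\]
For fixed $\varepsilon$, the tuple $X_\varepsilon$ is a real affine function of $(H,Y)$. Hence $\Phi$ is real and jointly convex.

Restrict $\Phi$ to the line
\[
H(t)=\begin{pmatrix}H_1\\ tH_2\end{pmatrix},\qquad
Y(t)=\begin{pmatrix}Y_1&tW^*\\ tW&0_n\end{pmatrix},\qquad t\in\R\text{ small}.
\]
The coefficient of $t^2$ is $\chi(u^*u)$, where
\[
u=x\cdot H_2+(x\cdot W)(I-x\cdot Y_1)\inv(x\cdot H_1).
\]
So $\chi(u^*u)\geq0$. By taking direct sums we see that these series $u$, with $Y_1$ Hermitian and $\norm{Y_1}<1/(2gR)$, form a linear subspace $\mathcal U$ of $\cW_R$. The inequality extends to $\overline{\mathcal U}$.

The class of $u$ modulo $\overline{\mathcal U}$ is holomorphic in $Y_1$ and vanishes for Hermitian $Y_1$. So it vanishes for all small complex $Y_1$. By \eqref{lin}, $\overline{\mathcal U}$ contains all polynomials without constant term. For general $a$, take $u=a\,(x\cdot X)$ and use \eqref{mult}.
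\end{proof}

Apply the GNS construction to $\chi$. Since $|\chi(a^*x_j^{2k}a)|\le C_aR^{2k}$, repeated use of the Cauchy--Schwarz inequality gives $\chi(a^*x_j^2a)\le R^2\chi(a^*a)$. We obtain bounded self-adjoint operators $A^X=(A_1,\dots,A_g)$ on a Hilbert space $\cH$, and a cyclic unit vector $k\in\cH\otimes\C^n$, such that
\[
\ip{a(A)k}{k}=\chi(a)=\ip{a(T)\kappa}{\kappa'}.
\]
Write $k=(k_i)$, $\kappa=(\kappa_i)$ and $\kappa'=(\kappa'_i)$. The vectors $\sum_ip_i(A)k_i$, with $p_i$ scalar polynomials, form a dense subspace $\cH_0$ of $\cH$. For each $\xi\in\cH_0$ fix one such expression, and put $\hat\xi=\sum p_i(T)\kappa_i$ and $\check\xi=\sum \big(p_i^*(T)\big)^*\kappa_i'$. Then for all polynomials $c$,
\begin{equation}\label{sub}
\ip{c(A)\xi}{\eta}=\ip{c(T)\hat\xi}{\check\eta}\qquad(\xi,\eta\in\cH_0).
\end{equation}
This identity extends entrywise to matrix polynomials. It passes to joint norm limits of the pairs $(c(T),c(A))$.

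\begin{lemma}\label{gns}
The tuple $A^X$ is compact and irreducible, and $1$ is an eigenvalue of $A^X\cdot X$.
\end{lemma}

\begin{proof}
By \eqref{sub}, for $\xi\in\cH_0$ the function $\ip{(z-A_j)\inv\xi}{\xi}$ continues analytically to the complement of the countable compact set $\sigma(T_j)$. Thus $\sigma(A_j)\subseteq\sigma(T_j)$. Let $E$ and $Q$ be the Riesz projections of $A_j$ and $T_j$ at a nonzero point. Then $\ip{E\xi}{\eta}=\ip{Q\hat\xi}{\check\eta}$, so $\rank E\le\rank Q<\infty$. Hence $A_j$ is compact.

Now let $E$ be the spectral projection of $A\cdot X$ at $1$. By \eqref{mult},
\[
\ip{Ea(A)k}{b(A)k}=\chi\big(b^*(T)Pa(T)\big)=\ip{a(A)k}{k}\ip{k}{b(A)k}.
\]
So $E$ is the projection onto $\C k$. A projection commuting with $A$ therefore fixes or annihilates $k$. Since $k$ is cyclic, it is $I$ or $0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\begin{lemma}\label{count}
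Let $A^1,\dots,A^s$ be pairwise unitarily inequivalent tuples obtained from regular points. Let $Z$ be a complex matrix tuple. Let $Q$ and $E^\alpha$ be the Riesz projections at $1$ of $T\cdot Z$ and $A^\alpha\cdot Z$. Then $\sum_\alpha\rank E^\alpha\le\rank Q$, and
\[
\dim\ker(I-A^\alpha\cdot Z)\le\dim\ker(I-T\cdot Z)\quad\text{for each }\alpha.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak G$ be the closure of the operators $c(T)\oplus c(A^1)\oplus\dots\oplus c(A^s)$, where $c$ is a polynomial whose coefficients have the size of $Z$. By \eqref{sub}, an element of $\mathfrak G$ is determined by its first summand. The Riesz projection $\mathbf Q=Q\oplus E^1\oplus\dots\oplus E^s$ belongs to $\mathfrak G$. So $\ran Q$ is a faithful module over the algebra $\mathbf Q\mathfrak G\mathbf Q$, which is therefore finite-dimensional.

By the double commutant theorem this algebra maps onto $\bigoplus_\alpha\operatorname{End}(\ran E^\alpha)$. Thus the nonzero spaces $\ran E^\alpha$ are pairwise nonisomorphic simple modules. Every simple module of a finite-dimensional algebra is a composition factor of every faithful module. This gives the first inequality. The second holds because passing to a subquotient cannot increase the number of Jordan blocks.
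\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be the direct sum of the tuples $A^X$, one from each unitary equivalence class. All summands are nonzero. Apply Lemma \ref{count} at scalar points on the coordinate axes. It shows that, for each $\delta>0$, only finitely many summands contain an operator of norm greater than $\delta$. So $A$ is compact. Part (2) follows from Lemmas \ref{count} and \ref{realization}.

If $X\in\cK_F$, then $T\cdot X$ has no eigenvalue in $[1,\infty)$. Neither does $A\cdot X$, so $X\in\cD_A$. If $\gamma(X)=1$, then Lemmas \ref{dense} and \ref{gns} show that the top of the spectrum of $A\cdot X$ is at least $1$. By homogeneity, $\cD_A\subseteq\{\gamma<1\}=\cK_F$.
\end{proof}

Only the compactness of $T$ was used to construct $A$. So for any compact tuple $T$, if the component of $0$ in the Hermitian invertibility set of $I-T\cdot x$ is convex, then it equals $\cD_A$ for a compact self-adjoint tuple $A$.

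\subsection{Proof of Theorem \ref{width}}\label{widthproof}

\begin{lemma}\label{transfer}
Each tuple $A=A^X$ has finite width.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Call a tuple \emph{good} if each entry is at distance less than $\varepsilon$ from an operator of rank at most $m$. By Lemma \ref{realization} we may assume, after a similarity, that $T$ is good. This preserves the form of \eqref{sub}. We must show that $A$ is similar to a good tuple.

We use the following observation twice. Let $T'$ be good, and let $\Pi_\delta$ be orthogonal projections with $\Pi_\delta(0\oplus\eta)\to0$ as $\delta\to0$, for $\eta$ in a dense subset of $\cH$. Since $A_j$ is compact, $\norm{\Pi_\delta(0\oplus A_j)}\to0$. So the compression of $T'\oplus A$ to $\ran\Pi_\delta$ is good for small $\delta$.

Let $\cG_\delta$ be the set of $\zeta\oplus\delta\xi\in\cB\oplus\cH$ such that $\ip{c(A)\xi}{\eta}=\ip{c(T)\zeta}{\check\eta}$ for all polynomials $c$ and all $\eta\in\cH_0$. It is a closed subspace invariant under $T\oplus A$. For $\eta\in\cH_0$, the projection of $0\oplus\eta$ onto $\cG_\delta$ has norm at most $\delta\norm{\check\eta}$. So we can fix $\delta$ for which the restriction $T'$ of $T\oplus A$ to $\cG=\cG_\delta$ is good. The second coordinate map $J:\cG\to\cH$ satisfies $JT'_j=A_jJ$, and it has dense range by \eqref{sub}.

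For a new parameter $\delta>0$, the surjection $\zeta\oplus\eta\mapsto J\zeta+\delta\eta$ intertwines $T'\oplus A$ with $A$. Hence $A$ is similar to the compression of $T'\oplus A$ to the orthogonal complement of the kernel, namely $\{J^*\eta\oplus\delta\eta:\eta\in\cH\}$. The projection of $0\oplus J\zeta$ onto this space has norm at most $\delta\norm\zeta$. So the compression is good for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Assume (1). Each summand $A^X$ of the tuple in Theorem \ref{main} satisfies $\norm{A^X\cdot X}\geq1$ with $X$ in the closure of $\cK$. As $\cK$ is bounded and $A$ is compact, there are finitely many summands. Lemma \ref{transfer} gives (2).

Assume (2), and let $m$ be as in the definition of finite width. We construct a defining function on each ball and then glue. For each integer $k\geq1$ we can write $A_j=N_j+\iota B_j$, where $\iota$ has domain $\C^{gm}$ and $N$ is similar to a tuple of norm less than $1/(2gk)$. Put $L=I-N\cdot x$ and $b=B\cdot x$. Then $L$ is invertible in $\cW_k$ and $I-A\cdot x=L-\iota b$. So the $gm\times gm$ series
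\[
F_k=I-bL\inv\iota\in\cW_k
\]
is singular at a tuple of norm at most $k$ exactly when $I-A\cdot x$ is.

We compare $F_k$ and $F_{k+1}$ by the coupling method of \cite{BGK84}. Use primes for the data at $k+1$, so that $L'=L-\iota b+\iota'b'$. Then
\[
\Gamma=I-\begin{pmatrix}b\\-b'\end{pmatrix}L\inv\begin{pmatrix}\iota&\iota'\end{pmatrix},
\qquad
\Delta=I+\begin{pmatrix}b\\-b'\end{pmatrix}(L')\inv\begin{pmatrix}\iota&\iota'\end{pmatrix}
\]
are inverse to each other in $\cW_k$, with $\Gamma_{11}=F_k$ and $\Delta_{22}=F_{k+1}$. Consequently
\[
\Gamma\begin{pmatrix}I&0\\0&F_{k+1}\end{pmatrix}\begin{pmatrix}I&\Delta_{12}\\0&I\end{pmatrix}
=\begin{pmatrix}F_k&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\\Gamma_{21}&I\end{pmatrix}.
\]
Thus the series $G_k=F_k\oplus I_{gm}$ satisfy $G_{k+1}=U_kG_kV_k$ with $U_k,V_k$ invertible in $\cW_k$.

An invertible matrix series $U\in\cW_k$ is joined to an invertible constant by the path $U(tx)$. So it is a finite product of exponentials. Approximating the exponents by polynomials, we approximate $U$ by entire functions with entire inverses. Multiplying $G_2,G_3,\dots$ successively on both sides by such functions, we can arrange that
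\[
\norm{U_k-I}_k<2^{-k},\qquad\norm{V_k-I}_k<2^{-k}\qquad(k\geq1).
\]
Now the sequence $(G_l)$ converges in every $\cW_k$. Its limit $G$ is entire and equals $G_k$ up to invertible factors in $\cW_k$. Hence $G(Z)$ is singular exactly when $I-A\cdot Z$ is. Normalize $G(0)=I$. The Hermitian function $F=G^*G$ then has $\cK_F=\cD_A$.
\end{proof}

\begin{rem}\label{notall}
Suppose that $A\neq0$ is any irreducible compact self-adjoint tuple with $\cD_A=\cK_F$. Apply Lemmas \ref{dense} and \ref{character} to $T\oplus A$. We get a point $X$ that is regular for $T$, at which $\chi(a)$ is the normalized trace of the compression of $a(A)$ to $\ker(I-A\cdot X)$. So $A^X$ is unitarily equivalent to $A$, and $A$ has finite width. In particular the nonzero eigenvalues of $A_1$ have bounded multiplicities. An irreducible compact tuple without this property gives a set that no entire function defines.
\end{rem}

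\subsection{A Lemma on Matrices of Rank Two}

The following is a Hermitian variant of the classification of spaces of matrices of rank at most two; compare \cite{EH88}.

\begin{lemma}\label{arrow}
Let $A$ be an irreducible tuple of Hermitian $d\times d$ matrices. Suppose that $A\cdot v$ has at most one positive eigenvalue, counted with multiplicity, for each $v\in\R^g$. Suppose also that $\dim\ker(I-A\cdot X)\le2$ for all Hermitian $2\times2$ tuples $X$. Then the forms $\ip{A_j\xi}{\xi}$ vanish on a common hyperplane.
\end{lemma}

\begin{proof}
We use twice that in a real linear space of matrices of rank at most one, the nonzero elements have a common range or a common kernel. Let $\cS$ be the real span of the $A_j$. Its elements have rank at most two. If all have rank at most one, then $d=1$ and we are done.

Otherwise $\cS$ contains $J\oplus0$ with $J$ an invertible $2\times2$ matrix. For any $\left(\begin{smallmatrix}a&b\\b^*&c\end{smallmatrix}\right)\in\cS$ we have $c=b^*(tJ+a)\inv b$ for large $t$. Hence
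\begin{equation}\label{iso}
c=0,\qquad b^*J\inv b=0,\qquad b^*J\inv aJ\inv b=0.
\end{equation}
In particular each $b$ has rank at most one. If some $b$ is nonzero and all have range in $\C u$, then \eqref{iso} shows that the hyperplane $\C J\inv u\oplus\C^{d-2}$ works for the elements with $b\neq0$. These are dense in $\cS$, so it works for all.

If all $b$ vanish, then $d=2$. Since $\cS$ contains no positive definite matrix, it is annihilated under the trace pairing by some nonzero $\rho\succeq0$. If $\rho$ can be chosen of rank one, its range is the required hyperplane. Otherwise $\rho\succ0$ spans the annihilator, and $\rho^{1/2}\cS\rho^{1/2}$ is the span of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. For a suitable $X$, the matrix $I-A\cdot X$ is then congruent to $I-\sum\sigma_j\otimes\sigma_j$. Its kernel has dimension $3$, a contradiction.

In the remaining case the nonzero $b$ have a common kernel but no common range. Then $d=3$ by irreducibility. After a congruence, both standard basis vectors of $\C^2$ occur as $b$. So $\cS$ contains elements with blocks $a(b),b$ depending linearly on $b\in\R^2$. By \eqref{iso}, $J$ has purely imaginary entries, and the real part of $a(b)$, taken entrywise, vanishes as a form on $b^\perp$. Comparing coefficients, this real part is $by^T+yb^T$ for a fixed $y\in\R^2$. Congruence by $\left(\begin{smallmatrix}I&-y\\0&i\end{smallmatrix}\right)$ makes these elements purely imaginary and fixes $J\oplus0$. The image of $\cS$ thus contains all purely imaginary Hermitian matrices. By a further real congruence, the image of $I$ has real part $I$. For a suitable $X$, the matrix $I-A\cdot X$ is then congruent to $I-\sum S_j\otimes\sigma_j$, where $(S_j)_{kl}=-i\epsilon_{jkl}$ are the spin one matrices. Its kernel has dimension $4$, again a contradiction.
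\end{proof}

\subsection{Proof of Theorem \ref{quasi}}\label{quasiproof}

\begin{proof}
Let $\Lambda$ be the given uncountable set of levels, and let $f$ be the restriction of $F$ to $\C^g$. Apply Lemma \ref{realization} to $G=F$, and put $T^\lambda=N+\lambda\inv\iota B$ for $\lambda\neq0$. This tuple is associated with $1-F/\lambda$.

Remove from $\Lambda$ the countably many critical values of the functions $f(tv)$, $v\in\Q^g$. For $\lambda\in\Lambda$, the tuple given by Theorem \ref{main} is nonzero, so $\cK_\lambda(1)$ has a boundary point $y_\lambda$ on a coordinate axis. The eigenvalue $1$ of $T^\lambda\cdot y_\lambda$ is algebraically simple, so $y_\lambda$ is regular. Let $A^\lambda$ be the irreducible tuple obtained from it. We first show that $A^\lambda$ comes from a quadratic polynomial, and then that this polynomial essentially does not depend on $\lambda$.

\medskip\noindent\emph{Step 1: linked points.}
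For $y\in\C^g$ put
\[
\kappa_y=(I-N\cdot y)\inv\iota,\qquad \kappa_y^\sharp=(B\cdot y)(I-N\cdot y)\inv,
\]
and let $D(y)=\kappa_y^\sharp\kappa_y=\frac{d}{dt}f(ty)|_{t=1}$. If $f(y)=\lambda\neq0$ and $D(y)\neq0$, then the Riesz projection of $T^\lambda\cdot y$ at $1$ is $P_y=\kappa_y\kappa_y^\sharp/D(y)$. For two such points $y,z$ with the same value $\lambda\in\C$, and a nonempty word $w$, put
\[
c_w(y,z)=\kappa^\sharp_y(T^\lambda)^w\kappa_z .
\]
Call $y$ and $z$ \emph{linked} if $c_w(y,z)c_{w'}(z,y)\neq0$ for some $w,w'$. Equivalently, $P_y\fA P_z\ne0$ and $P_z\fA P_y\neq0$, where $\fA$ is the closed algebra generated by $T^\lambda$. This is an equivalence relation, because the $P_y$ have rank one and belong to $\fA$.

We claim that
\begin{equation}\label{sym}
\overline{c_w(y,z)}=c_{w^*}(\bar z,\bar y),
\end{equation}
where $w^*$ is the reversed word. Let $Z$ be the upper bidiagonal tuple with diagonal $(sy,0,\dots,0,tz)$, with $s,t$ real, whose superdiagonal consists of the coordinate vectors spelling $w$. We have
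\[
(\lambda-F(Z))\inv=\lambda\inv I+\lambda^{-2}(B\cdot Z)(I-T^\lambda\cdot Z)\inv(\iota\otimes I).
\]
Multiply the upper right entry by $(1-s)(1-t)$ and let $s,t\to1$. The limit is $c_w(y,z)/(D(y)D(z))$. Now \eqref{sym} follows from $F(Z)^*=F(Z^*)$ on reversing the order of the basis.

Let $\lambda\in\Lambda$, $y=y_\lambda$ and $A=A^\lambda$. Suppose that $f(z)=\lambda$ and $D(z)\neq0$, and let $E_z$ be the Riesz projection of $A\cdot z$ at $1$. By \eqref{sub},
\[
\ip{E_zA^wk}{A^{w'}k}=\frac{c_{w'^*}(y,z)\,c_w(z,y)}{D(y)D(z)}.
\]
Thus $I-A\cdot z$ is singular exactly when $z$ is linked to $y$. Also $D(y)>0$, because $f(ty)<\lambda$ for $0\le t<1$. Taking $w'=w$ and using \eqref{sym}, we find that
\begin{equation}\label{sign}
D(z)>0\quad\text{for every real $z$ linked to $y_\lambda$}.
\end{equation}

\medskip\noindent\emph{Step 2: one variable slices.}
Fix $v\in\Q^g$ and put $h(t)=f(tv)$. We show that $A^\lambda\cdot v$ has at most one positive eigenvalue for all but countably many $\lambda\in\Lambda$. If $h=0$, then $A^\lambda\cdot v=0$ by Lemma \ref{count}. So assume that $h$ is nonconstant.

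The curve $\{h(t)=h(s)\}\subseteq\C^2$ has countably many irreducible components, and both coordinate projections are open on each of them. Let $\mathcal R$ be the union of those components on which some product $c_w(tv,sv)c_{w'}(sv,tv)$ does not vanish identically. Outside a countable set of values of $h$, we have $(t,s)\in\mathcal R$ exactly when $tv$ and $sv$ are linked. Remove these values from $\Lambda$. Since $\mathcal R$ is closed, it is reflexive and symmetric, and it is invariant under conjugation by \eqref{sym}. It is also transitive. Indeed, by openness, pairs $(t,s),(s,u)\in\mathcal R$ are limits of nonexceptional pairs in $\mathcal R$ with a common middle point.

We form the quotient $\pi:\C\to\Sigma=\C/\mathcal R$, as is done in the factorization theory of entire functions \cite{ER96}. It is Hausdorff, since $\mathcal R$ is closed and $\pi$ is open. In a local coordinate $\zeta$ with $h=\mathrm{const}+\zeta^j$, the relation $\mathcal R$ is given by a group of roots of unity, say of order $o$. Then $\zeta^o$ is a chart on $\Sigma$. These charts are compatible, since $h$ is holomorphic and nonconstant in each. So $\Sigma$ is a Riemann surface. It is not compact, because $h$ descends to it, and it is not hyperbolic, because it is an image of $\C$. Hence $\Sigma$ is $\C$ or $\C\setminus\{0\}$.

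Conjugation induces an antiholomorphic involution of $\Sigma$ fixing $\pi(\R)$. This is a reflection in a line or, for $\C\setminus\{0\}$, possibly in a circle about $0$. In a suitable coordinate, therefore, $\pi=\theta$ or $\pi=e^{i\theta}$, where $\theta$ is entire and real on $\R$.

For $\lambda\in\Lambda$ let $\mathcal Z=\{t\in\C: I-tA^\lambda\cdot v\text{ is singular}\}$, and suppose that it is not empty. By Lemma \ref{count} and Step 1, $\mathcal Z$ is a fiber of $\pi$. It is real because $A^\lambda\cdot v$ is self-adjoint. On $\mathcal Z$ the derivative $h'$ is a constant multiple of $\theta'$. So by \eqref{sign}, $t\theta'(t)$ is nonzero and of constant sign on $\mathcal Z$. Derivatives at consecutive simple zeros have opposite signs. Hence $\theta$ takes each value in $\theta(\mathcal Z)$ at most once on each half-axis.

If $\pi=\theta$, it follows that $\mathcal Z$ has at most one positive point. Suppose that $\pi=e^{i\theta}$. Then $\theta$ takes each value in a two-sided arithmetic progression at most twice, and only at simple real points. By Picard's theorem $\theta$ is a polynomial of degree at most two. Since all these points are real, the degree is one. But then $t\theta'(t)$ takes both signs on $\mathcal Z$. So this case does not occur.

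The nonzero eigenvalues of $A^\lambda\cdot v$ are simple by Lemma \ref{count}, so the claim is proved. After removing countably many $\lambda$, it holds for all $v\in\Q^g$, and by continuity for all $v\in\R^g$.

\medskip\noindent\emph{Step 3: quadratic polynomials.}
Each $A^\lambda_j$ now has rank at most two, so the irreducible tuple $A^\lambda$ acts on a finite-dimensional space. By Lemmas \ref{count} and \ref{realization}, $\dim\ker(I-A^\lambda\cdot X)\le n$ for $X$ of size $n$. Lemma \ref{arrow} gives, in a suitable orthonormal basis,
\[
A^\lambda\cdot x=\begin{pmatrix}\ell&b^*\\b&0\end{pmatrix},
\]
where $\ell$ is a Hermitian linear form and $b$ is a column of linear forms. Put $q_\lambda=\ell+b^*b$. By a Schur complement and Lemma \ref{count},
\begin{equation}\label{spec}
1\in\sigma(q_\lambda(Z))\ \Longrightarrow\ \lambda\in\sigma(F(Z))
\end{equation}
for all complex tuples $Z$.

Let $p_\lambda\neq0$ be the restriction of $q_\lambda$ to $\C^g$. By \eqref{spec}, the hypersurfaces $\{p_\lambda=1\}$ are pairwise disjoint. We claim that the $p_\lambda$ are proportional. This is clear if all of them are linear.

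Suppose that $p_\lambda$ is not linear. Then it is not a function of a single linear form. Otherwise $A^\lambda\cdot v$ would vanish on a hyperplane, and irreducibility would force $A^\lambda$ to be scalar. Therefore $\{p_\lambda=1\}$ meets a generic real plane through $0$ in a parabola or an ellipse. The corresponding complex curve is $\C$, or is $\C\setminus\{0\}$ with the unit circle as its real points. A real polynomial without zeros on such a curve is constant on it. Applied to $1-p_{\lambda'}$, this shows that $p_{\lambda'}$ is a multiple of $p_\lambda$ on each generic plane. The claim follows.

Fix one of these polynomials and call it $p$. Write $p=\mu_\lambda p_\lambda$ with $\mu_\lambda$ real; if $p$ is not linear, then $\mu_\lambda>0$. We have $f=\lambda$ on $\{p=\mu_\lambda\}$. So $df\wedge dp$ vanishes on uncountably many disjoint hypersurfaces, and hence identically. Every level set of $p$ is connected, and $dp\neq0$ on a dense subset of it. Thus $f=\varphi\circ p$ with $\varphi$ entire and real on $\R$, and $\varphi(\mu_\lambda)=\lambda$.

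\medskip\noindent\emph{Step 4: the commutator terms.}
The polynomials $\mu_\lambda q_\lambda$ differ only in the coefficients of the commutators $i[x_j,x_k]$. We show that each such coefficient takes finitely many values. Set all variables other than $x_j,x_k$ equal to zero. If the quadratic part of $p$ is degenerate on this plane, then the coefficient is zero, because the coefficient matrix of $b^*b$ is positive semidefinite. Otherwise a real affine change of variables, independent of $\lambda$, gives
\[
\mu_\lambda q_\lambda=(1-\tau_\lambda)uv+\tau_\lambda vu-c,\qquad u=x_1+ix_2,\quad v=x_1-ix_2 .
\]
Here $c$ is a constant, and the number $\tau_\lambda$ determines the coefficient. Put $\nu_\lambda=\mu_\lambda+c$. These numbers are distinct.

Any two similar matrices $M,M'$ are the values of $uv$ and $vu$ at some complex tuple $Z$. Let $\psi$ be a monic polynomial of degree $n\in\{2,3\}$, let $C$ be the diagonal matrix of its roots, and let $\beta\neq0$. In terms of matrix units, take
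\begin{align*}
M&=C+E_{12},& M'&=C+\beta E_{21}&&(n=2),\\
M&=C+E_{12}+E_{23},& M'&=C+2E_{23}+\beta E_{31}&&(n=3).
\end{align*}
In each case both matrices are cyclic with characteristic polynomial $\psi$, so they are similar. Moreover
\[
\det\big(\nu-(1-\tau)M-\tau M'\big)=\psi(\nu)-\beta h_n(\tau),
\]
where $h_2(\tau)=\tau(1-\tau)$ and $h_3(\tau)=\tau(1-\tau)(1+\tau)$.

Since $F(Z)$ has at most $n$ eigenvalues, \eqref{spec} shows that $\psi(\nu_\lambda)=\beta h_n(\tau_\lambda)$ for at most $n$ values of $\lambda$. As $\psi$ and $\beta$ are arbitrary, the Lagrange interpolant of any $n+1$ of the points $(\nu_\lambda,h_n(\tau_\lambda))$ has degree less than $n$. So $h_2(\tau_\lambda)$ is an affine function of $\nu_\lambda$, and $h_3(\tau_\lambda)$ is a polynomial in $\nu_\lambda$. If $\tau_\lambda$ took infinitely many values, the affine function would be nonconstant. The cubic $h_3$ would then be a polynomial in the quadratic $h_2$, which is impossible.

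\medskip\noindent\emph{Step 5: conclusion.}
By Step 4, uncountably many $\lambda$ give the same polynomial $q=\mu_\lambda q_\lambda$, and $q$ has the required form. Let $\mathcal M$ be the set of the corresponding $\mu_\lambda$. By \eqref{spec},
\[
\mu\in\mathcal M\cap\sigma(q(Z))\ \Longrightarrow\ \varphi(\mu)\in\sigma(F(Z)).
\]
Given $n$, choose a diagonal $n\times n$ tuple $Z_0$ such that the eigenvalues of $q(Z_0)$ are condensation points of $\mathcal M$ with distinct images under $\varphi$. On a small ball about $Z_0$, the eigenvalues $\mu_i(Z)$ of $q(Z)$ are nonconstant holomorphic functions. The function $\det\big(\varphi(\mu_i(Z))-F(Z)\big)$ vanishes on uncountably many level sets of $\mu_i$, and so it vanishes on the ball. Thus $F(Z)$ and $\varphi(q(Z))$ have the same characteristic polynomial near $Z_0$, and hence for all $Z$ of size $n$. At Hermitian tuples both matrices are Hermitian, so they are unitarily equivalent.

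Finally, for any $\lambda>0$ let $(\alpha,\beta)$ be the component of $0$ in $\{t\in\R:\varphi(t)<\lambda\}$. Then $\cK_\lambda$ is the component of $0$ in $\{\alpha I\prec q\prec\beta I\}$, where an infinite bound is omitted. If it is convex, it is defined by an LMI by Corollary \ref{poly}.
\end{proof}

\end{document}
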